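\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tcolorbox,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\win}{\mathrm{win}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\hit}{\mathrm{hit}}
\newcommand{\rej}{\mathrm{rej}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}

\title{The Optimal Trade-off for Stopping with a Predicted Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
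\maketitle

\begin{abstract}
A decision maker selects one of $n$ i.i.d.\ values online, guided by a predicted prior that may be wrong. Let $\alpha(\beta)$ be the best competitive ratio under a correct prediction among all algorithms that stay $\beta$-competitive under every prediction. We study this curve for both the expected accepted value and the probability of accepting the maximum.

We identify $\alpha(\beta)$ as the limit of explicit finite-dimensional programs, which give algorithms and hardness results that match to any desired accuracy. For every $0<\beta<1/\ee$, the curve is strictly above the guarantees of the bi-criteria algorithms of Bai, Huang, Lee, and Li and of Kehne and Kesselheim. We also determine its shape at both ends. As $\beta\to0$, robustness costs only $(c+o(1))\beta^2$ in consistency, and we find $c$ exactly. At robustness $1/\ee-\delta$, the optimal consistency is $1/\ee+\Theta(\sqrt\delta\log(1/\delta))$. At both ends, this improves on the earlier trade-offs by an unbounded factor.
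\end{abstract}

\section{Introduction}

A decision maker who inspects $n$ values in sequence, and may keep only one, has to pass on each value before seeing the next. How well this can be done depends on what is known in advance. In the \emph{secretary problem} nothing is known, and Dynkin's algorithm~\cite{Dyn} selects the maximum with probability at least $1/\ee$. This is the best competitive ratio even for i.i.d.\ values from an unknown distribution~\cite{CDFS}.

Knowing the distribution helps considerably. One can then obtain a $0.745$ fraction of the expected maximum, which is the i.i.d.\ \emph{prophet inequality}~\cite{HK,Ker,CFHOV}, or select the maximum with probability $0.580$~\cite{GM,Sam}. A prior learned from data lies between these two cases, because the decision maker does not know whether to trust it.

\subsection{Optimal Stopping with a Predicted Prior}

Bai, Huang, Lee, and Li~\cite{BHLL} and Kehne and Kesselheim~\cite{KK} proposed the following model. The values are drawn i.i.d.\ from an unknown prior $F$, and the algorithm is told $n$ and a predicted prior $\tilde F$. Write $\ALG$ for the accepted value and $\OPT$ for the maximum. The competitive ratio is $\E[\ALG]/\E[\OPT]$ for the \emph{MaxExp} objective and $\Pr[\ALG=\OPT]$ for the \emph{MaxProb} objective. An algorithm is \emph{$\alpha$-consistent} if its ratio is at least $\alpha$ whenever $\tilde F=F$, and \emph{$\beta$-robust} if its ratio is always at least $\beta$. For each objective and $\beta\in[0,1/\ee]$, define
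\[
\alpha(\beta)=\sup\{\alpha:\text{for every $n$ there is an $\alpha$-consistent $\beta$-robust algorithm}\}.
\]
This function is concave and non-increasing. We have $\alpha(0)\approx0.745$ for MaxExp and $\alpha(0)\approx0.580$ for MaxProb.

The known lower bounds come from \emph{bi-criteria algorithms}. Let $\lambda_1\le\lambda_2$ solve $-\lambda\ln\lambda=\beta$. These algorithms accept only records. They accept none before time $\lambda_1$, any after time $\lambda_2$, and in between use fixed thresholds computed from $\tilde F$. For MaxProb, the best of them has consistency~\cite[Theorem~2]{BHLL}
\begin{equation}\label{eq:old}
\beta+\int_{\lambda_1}^{\lambda_2}\int_s^1\frac{\ee^{-\gamma t/(1-s)}}{t}\dd t\dd s,
\qquad\text{where }\sum_{j\ge1}\frac{\gamma^j}{j!\,j}=1,\quad\gamma\approx0.804 .
\end{equation}
For MaxExp, \cite[Theorem~1]{BHLL} certifies a consistency through an integral inequality, and~\cite{KK} analyzes a single threshold. The two papers also show that consistency $\alpha(0)$ is incompatible with robustness $1/\ee$. They leave the optimal trade-off open, and Bai et al.\ ask what can be gained by adapting the thresholds to the observed values.

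\subsection{Overview of Results}

All four theorems hold for both objectives, and all our algorithms work for every $n$.

\paragraph{The Whole Curve.}
We first match algorithms and hardness to any accuracy.

\begin{theorem}[Optimal trade-off]\label{thm:lp}
Let $\beta\in[0,1/\ee)$ and $\delta=1/\ee-\beta$. Let $\eps\le\delta/8$ be the reciprocal of a positive integer. The value $\LP_\eps(\beta)$ of the finite-dimensional program in Section~\ref{sec:programs} satisfies
\[
\LP_\eps(\beta)-12\eps/\delta\;\le\;\alpha(\beta)\;\le\;\LP_\eps(\beta)+3\eps .
\]
The lower bound is achieved by a $\beta$-robust algorithm built from solutions of the program.
\end{theorem}

\begin{theorem}[Bi-criteria algorithms are never optimal]\label{thm:strict}
For every $\beta\in(0,1/\ee)$, the value $\alpha(\beta)$ strictly exceeds the limiting consistency of every bi-criteria algorithm with robustness parameter $\beta$. In particular, it exceeds~\eqref{eq:old} for MaxProb, and every consistency certified by \cite[Theorem~1]{BHLL} for MaxExp.
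\end{theorem}

\paragraph{The Two Ends.}
For $T>0$, let $\Gamma(T)\in(0,1)$ be the solution of
\[
\int_0^1\frac{\mathrm{d}y}{y-y\ln y+1/\Gamma(T)-1}=T .
\]
The function $\Gamma$ is smooth, and $\Gamma(1)\approx0.745$ is the Hill--Kertz constant.

\begin{theorem}[Prophet end]\label{thm:prophet}
As $\beta\to0$,
\[
\alpha(\beta)=\alpha(0)-\Big(\frac{\ee\kappa}{4}+o(1)\Big)\beta^2 ,
\]
where $\kappa=\Gamma'(1)\approx0.49$ for MaxExp and $\kappa=1-\int_0^\gamma\frac{1-\ee^{-u}}{u}\dd u\approx0.332$ for MaxProb.
\end{theorem}

\begin{theorem}[Secretary end]\label{thm:secretary}
As $\delta\to0$,
\[
\alpha(1/\ee-\delta)=1/\ee+\Theta\big(\sqrt\delta\,\log(1/\delta)\big).
\]
In particular, $\alpha(1/\ee)=1/\ee$.
\end{theorem}

The table compares these rates with the earlier guarantees, including their mixtures with the optimal known-prior algorithms.

\begin{center}
\begin{tabular}{lll}
\toprule
 & Earlier guarantees~\cite{BHLL,KK} & Optimal (this paper)\\
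\midrule
Loss as $\beta\to0$, MaxExp & $\Theta(\beta)$ & $\approx0.33\,\beta^2$\\
Loss as $\beta\to0$, MaxProb & $\Theta(\beta/\log(1/\beta))$ & $\approx0.226\,\beta^2$\\
Gain over $1/\ee$ as $\delta\to0$, both & $\Theta(\sqrt\delta)$ & $\Theta(\sqrt\delta\log(1/\delta))$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{What Remains Open.}
We do not obtain a closed form for $\alpha(\beta)$ in the interior. Theorem~\ref{thm:lp} makes it computable, but the programs are far too large to solve in practice. We do not quantify the margin in Theorem~\ref{thm:strict} or determine the constant in Theorem~\ref{thm:secretary}.

\subsection{Overview of Techniques}

\paragraph{From Values to Labels.}
We show that an algorithm needs only the relative order of the values and one of finitely many labels for each. Unlike in the unknown-prior problem~\cite{CDFS}, we cannot choose the hard values after seeing the algorithm, because the algorithm depends on the predicted prior. We instead draw them from the random sets of Gravin, Sun, and Tang~\cite{GST}, and use their \emph{marginal} distribution as the prediction. A blocking argument then reduces all large $n$ to a single one.

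\paragraph{Testing the Prediction.}
Suppose $j$ values look excellent under the prediction. Taking the first of them already wins with probability $1/j$, so only large $j$ is dangerous. But large $j$ is easy to detect. Waiting for time $t_0$ exposes it with probability about $jt_0$, and we can then switch to Dynkin's algorithm. This gives robustness $\min_j(1/j+jt_0/\ee)\approx2\sqrt{t_0/\ee}$ at a cost of $\kappa t_0$. The matching hardness sharpens an idea of~\cite{KK}, which is to raise the frequency of the values that a consistent algorithm wants to take early.

\paragraph{Oscillating Thresholds.}
Near $\beta=1/\ee$, we use a one-parameter family of priors passing through $\tilde F$. We show that the total advantage over $\beta$, suitably weighted along this family, is $O(\sqrt\delta)$. The question is how sharply this advantage can be concentrated at $\tilde F$. A threshold that oscillates with the number of excellent values seen, with coefficients taken from a Laguerre polynomial, concentrates it in a window of width $1/\log(1/\delta)$. A Bessel transform shows that no algorithm does better. Similar polynomial and Bessel constructions produce the logarithmic factor in estimating unseen species~\cite{OSW,WY}.

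\subsection{Related Work}

\paragraph{Prophet Inequalities with Uncertain Priors.}
D\"utting and Kesselheim~\cite{DK} bound the effect of small errors in the prior. AmaniHamedani et al.~\cite{AAIKS} and Fischer and Schewior~\cite{FS} study a known mixture of $k$ priors, for which the latter prove the ratio $1/\ee+k^{-2/3+o(1)}$. Their upper bound averages over a scale family with slowly varying weights. Our Lemma~\ref{lem:average} is a continuous counterpart of that bound.

\paragraph{Secretaries with Predictions.}
Linear programs for secretary problems go back to Buchbinder, Jain, and Singh~\cite{BJS}. Balkanski, Chatzitheodorou, Gkatzelis, and Yang~\cite{BCGY} use one variable per history, as we do, to obtain optimal or nearly optimal trade-offs for predictions of the values, of the maximum, and of its position. They also use thresholds that depend on a count of surprising values. Their predictions concern a fixed instance rather than a distribution.

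\paragraph{Approximating Optimal Ratios.}
Theorem~\ref{thm:lp} is a competitive-ratio approximation scheme, in the sense introduced for online scheduling by G\"unther, Maurer, Megow, and Wiese~\cite{GMMW}.

\section{Preliminaries}

Values are non-negative, and $\ALG=0$ if nothing is accepted. For MaxExp, priors have finite positive means. For MaxProb, accepting any value equal to $\OPT$ is a success.

\paragraph{Quantiles and Depths.}
Our algorithms give each value $x$ an independent uniform tag $\xi\in[0,1]$ and break ties by tags. Thus there is a unique \emph{largest} value, and a \emph{record} is a value larger than all earlier ones. The arrival order is uniform and independent of the set of tagged values. The \emph{quantile} of $x$ is $Q=(1-\xi)\tilde F(x-)+\xi\tilde F(x)$, and its \emph{depth} is $-n\ln Q\in[0,\infty]$. Larger values have weakly smaller depths.

If $\tilde F=F$, then $Q$ is uniform and $x=F^{-1}(Q)$. A value then has depth at most $v$ with probability $1-\ee^{-v/n}\le v/n$. Integrating over levels shows that an algorithm is $\alpha$-consistent for MaxExp if, whenever $\tilde F=F$,
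\begin{equation}\label{eq:dominance}
\Pr[\text{a value of depth at most $v$ is accepted}]\ge\alpha(1-\ee^{-v})\qquad\text{for all }v>0 .
\end{equation}
An algorithm is $\beta$-robust for both objectives if it accepts the largest of any fixed tagged values, presented in random order, with probability at least $\beta$.

\paragraph{The Secretary Problem.}
Let $\phi(t)=-t\ln t$. For $1\le k<n$, skipping $k$ values and taking the next record selects the largest with probability
\begin{equation}\label{eq:skip}
\frac kn\sum_{i=k}^{n-1}\frac1i\;\ge\;\phi\Big(\frac kn\Big)+\frac{n-k}{2n^2},
\end{equation}
by the trapezoid rule. \emph{Dynkin's algorithm} means the optimal rank-based rule, which skips $n/\ee+O(1)$ values. Its success probability $s_n$ is non-increasing and tends to $1/\ee$~\cite{GM}. Together with~\eqref{eq:skip}, this gives $s_n\ge1/\ee+\Omega(1/n)$ for all $n$.

\section{Label Algorithms}

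\subsection{The Programs}\label{sec:programs}

Fix $n$. The \emph{labels} are, in increasing order, $K$ \emph{low} labels, finitely many \emph{middle} labels, and one \emph{high} label $\top$. Middle labels have increasing positive \emph{prices}, and low labels have price $0$. Let $v_{\max}$ be the largest price.

\begin{definition}
A \emph{history} of length $t\in\{1,\dots,n\}$ is a sequence of $t$ labels, together with a strict ranking of the $t$ positions that respects the order of the labels. A \emph{label algorithm} assigns a number $z(h)\ge0$ to each history $h$, so that the sum of $z$ over the prefixes of any history is at most $1$.
\end{definition}

To run $z$, draw a uniform $U\in[0,1]$ and stop when the sum over the prefixes seen so far first exceeds $U$. Then $z(h)$ is the probability of stopping exactly at the end of $h$.

A distribution $p$ on labels generates a history with i.i.d.\ labels and a uniform ranking within each label. We use three measures of performance.
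\begin{itemize}
\item $\win_z(p)$ is the probability of accepting the top-ranked item.
\item If $p(\top)=0$, then $\val_z(p)$ is the expected accepted price, and $\opt(p)$ is the expected maximum price.
\item If $p$ is supported on labels at most $i$, generate $n-1$ items from $p$. Insert an item of label $i$, ranked above all of them, at a uniform position. Then $\hit_z(p,i)$ is the probability of accepting this item.
\end{itemize}

A \emph{profile} $(q,H)$ summarizes the prediction. For MaxProb there are no middle labels, and the only profile has $q$ uniform on the low labels and $H=0$. Its program, over label algorithms $z$, is
\[
\text{maximize }\ \win_z(q)\qquad\text{subject to }\ \win_z(p)\ge\beta\ \text{ for all }p .
\]
For MaxExp, a profile consists of a number $H\ge0$ and a distribution $q$, such that $q(\top)=0$, each low label has mass at most $2/K$, and $\opt(q)+H\ge1/2$. Here $H$ stands for the contribution of rare high values. Its program is
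\begin{align*}
\text{maximize }\quad&\frac{\val_z(q)+H\cdot\hit_z(q,\top)}{\opt(q)+H}\\
\text{subject to }\quad&\val_z(p)\ge\beta\cdot\opt(p)&&\text{for all $p$ with }p(\top)=0,\\
&\hit_z(p,i)\ge\beta&&\text{for all low or high $i$ and all $p$ on labels at most }i .
\end{align*}
Both programs are linear in $z$ with a compact feasible set, and Dynkin's algorithm is feasible.

\begin{definition}\label{def:lp}
$\LP_\eps(\beta)$ is the infimum of the optimal value over all $n\le\eps^{-7}$ and all profiles, where $K=n^2/\eps^2$. For MaxExp, the middle prices are the numbers $\eps(1+\eps)^r\le1/\eps$ with $r=0,1,\dots$
\end{definition}

There are finitely many variables, and $\win$, $\val$, $\opt$, and $\hit$ are polynomials in $z$ and the label distribution. Hence $\LP_\eps(\beta)$ is computable for rational $\beta$ by quantifier elimination over the reals~\cite{Tar}.

\subsection{From Programs to Algorithms}

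\begin{lemma}\label{lem:toalg}
Fix $n$ and the labels of Definition~\ref{def:lp}, with $\eps\le1/4$. If every profile has optimal value at least $a$, there is an $(a-3\eps)$-consistent $(\beta-\eps)$-robust algorithm for $n$ values.
\end{lemma}

\begin{proof}
For MaxProb, give a value of quantile $Q$ the low label $\max\{1,\lceil KQ\rceil\}$, and run an optimal $z$. Any prior generates histories according to some $p$, and the correct prior gives $p=q$.

For MaxExp, rescale so that the predicted expected maximum is $1$. Values below $\eps$ get low labels as above. Values in $[\eps,1/\eps]$ are rounded down to a price, and larger values are high. Let $q$ be the predicted label distribution conditioned on not being high, and let $H=n\,\E_{x\sim\tilde F}[x\mathbf 1\{x>1/\eps\}]$. By Markov's inequality, the predicted probability that any of the $n$ values is high is at most $\eps$. So $q$ puts mass at most $2/K$ on each low label. Moreover, $1\le\eps+(1+\eps)\opt(q)+H$, which gives $\opt(q)+H\ge\frac{1-\eps}{1+\eps}\ge\frac12$. Run an optimal $z$ for this profile.

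Under the correct prior, the outcomes with zero or one high value give
\[
\E[\ALG]\ge(1-\eps)\big(\val_z(q)+H\cdot\hit_z(q,\top)\big)\ge a\,\frac{(1-\eps)^2}{1+\eps}\ge a-3\eps .
\]
Under any prior, conditioned on the largest tagged value, its position is uniform and the other values are i.i.d. If it is low or high, the $\hit$ constraints show that it is accepted with probability at least $\beta$. Now apply the $\val$ constraint to the prior conditioned on not being high. It shows that, on the event that the largest value is a middle value, we collect a $\beta/(1+\eps)$ fraction of that event's contribution to $\E[\OPT]$. Adding the three cases proves robustness.
\end{proof}

\subsection{From Algorithms to Programs}

We use the following result of Gravin, Sun, and Tang~\cite[Lemma~2.4]{GST}. For every $R$ and $\zeta>0$, there is a finitely supported random set of positive integers $\{a_1<\dots<a_R\}$ with this property: for any index sets $I,I'$ of equal size, the laws of $(a_i)_{i\in I}$ and $(a_i)_{i\in I'}$ are within total variation distance $\zeta$.

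\begin{lemma}\label{lem:tolp}
Suppose there is an $\alpha$-consistent $\beta$-robust algorithm for $n$ values. Then for any $K$, any prices, and any profile, the optimal value is at least $\alpha-(2v_{\max}+1)n^2/K$.
\end{lemma}

\begin{proof}
We let $R\to\infty$ with everything else fixed. For each low or high label $i$, draw an independent random set as above, with $\zeta=1/R$. Map it to a set $S_i$ of powers of $R$ by a fixed increasing map. Choose these maps so that their ranges are disjoint and ordered like the labels, low values are at most $1/R$, and high values are at least $R$. Let $\pi_i$ be the law of $\min S_i$.

Define $\tilde F$ as follows. Each high value $x$ has probability $H\pi_\top(x)/(nx)$, for a total of $O(1/R)$. With the remaining probability, draw a label $i$ from $q$. Output its price if it is a middle label, and a sample from $\pi_i$ if it is low. This prior does not depend on the realized sets. Let $\cA$ be the given algorithm with prediction $\tilde F$.

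\emph{The label algorithm.}
Turn a history $h$ into values by replacing middle labels with prices, and the $r$ occurrences of any other label $i$ with the $r$ smallest elements of $S_i$, ranked as in $h$. Let $z_R(h)$ be the probability, over the sets and $\cA$, that $\cA$ stops exactly at the last step. Using any other fixed indices within the sets changes this probability by at most $(K+1)/R$. Pass to a subsequence with $z_R\to z$. The values assigned to a history also represent each of its prefixes, with other indices. Since $\cA$ stops at most once, $z$ is a label algorithm.

\emph{Constraints.}
Given $p$ and the sets, let the real prior draw a label $i$ from $p$. It outputs the price if $i$ is a middle label, and otherwise a uniform element of $S_i\setminus\{\max S_i\}$. An element of some $S_i$ repeats with probability $O(1/R)$. So, averaged over the sets, $\cA$ behaves as $z$ does on $p$, up to $o(1)$. Robustness holds for every realization of the sets. This gives $\win_z(p)\ge\beta$ for MaxProb, and $\val_z(p)\ge\beta\cdot\opt(p)$ for MaxExp.

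For $\hit_z(p,i)$, add to this prior an atom of probability $R^{-1/2}$ at $x=\max S_i$. All other values are $O(x/R)$. Uniformly over the sets,
\begin{align*}
\E[\OPT]&\ge(1-o(1))\,nR^{-1/2}x,\\
\E[\ALG]&\le nR^{-1/2}x\,\big(\Pr[\text{$x$ is accepted}\mid\text{$x$ occurs exactly once}]+o(1)\big).
\end{align*}
Applying robustness and averaging over the sets gives $\hit_z(p,i)\ge\beta$.

\emph{Objective.}
Draw the values from $\tilde F$. Some low label repeats with probability at most $n^2/K$. Given a label sequence in which no low or high label repeats, the values have exactly the law used to define $z_R$. For MaxProb this gives $\win_z(q)\ge\alpha-n^2/K$.

For MaxExp, a high value $x$ at a given position has value times probability equal to $H\pi_\top(x)/n$. Another high value is then present with probability $o(1)$. Hence
\[
\E[\ALG]\le\val_z(q)+H\cdot\hit_z(q,\top)+(v_{\max}+H)n^2/K+o(1),
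\]
while $\E[\OPT]\ge\opt(q)+H-o(1)$. Apply consistency and divide by $\opt(q)+H\ge\max\{1/2,H\}$.
\end{proof}

\section{Blocking: Proof of Theorem~\ref{thm:lp}}

Implicit sharding~\cite{BHLL} transfers a bi-criteria algorithm from many values to few. We need the opposite direction, for arbitrary algorithms.

\begin{lemma}\label{lem:block}
Let $1/\eps\ge4$ be an integer. An $\alpha$-consistent $\beta$-robust algorithm $\cA$ for $N=\eps^{-6}$ values yields an $(\alpha-7\eps)$-consistent $(\beta-7\eps)$-robust algorithm for every $n\ge\eps^{-7}$.
\end{lemma}

\begin{proof}
Let $L=\eps^{-2}$, $J=\eps^{-5}$, and $m=\lfloor(1-\eps)n/N\rfloor$. Split the first $mN$ values into $N$ blocks of size $m$. The other values, between $\eps n$ and $2\eps n$ of them, form the \emph{reserve}. The block maxima $y_1,\dots,y_N$ are i.i.d.\ with cdf $F^m$. Fix the random bits of $\cA$, give it the prediction $\tilde F^m$, and feed it $y_j$ at the end of block $j$.

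Call a value a \emph{candidate} if it is among the $L$ largest seen so far. While $\cA$ has not stopped, we accept a candidate in a block $j>J$ if $\cA$ would accept it as its $j$-th input. If $\cA$ accepts $y_j$ and we have accepted nothing, we take the next value larger than $y_j$.

Consider three bad events.
\begin{enumerate}
\item The largest value is in the first $J$ blocks or in the reserve. This has probability at most $3\eps$.
\item Some block $j>J$ has two candidates. Relative ranks are independent, so this has probability at most $\sum_{j>J}\frac12\big(\frac{L}{j-1}\big)^2\le L^2/J=\eps$.
\item None of the $L$ largest values is in the reserve. This has probability at most $(1-\eps)^L\le\eps$.
\end{enumerate}
Suppose none occurs. A candidate in a block $j>J$ is then the block maximum, since otherwise the first larger value in that block would be a second candidate. So if we accept a candidate while $\cA$ is running, $\cA$ accepts the same value. If $\cA$ accepts a $y_j$ that we missed, then $j\le J$ or $y_j$ was not a candidate. In both cases a larger value is still to come. Thus our value is at least that of $\cA$, and $\max_jy_j=\OPT$.

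The bad events depend only on the arrival order, so they are independent of $\OPT$. They cost at most $5\eps$ in either ratio. For MaxExp we lose a further $2\eps$, because $\E[\max_jy_j]\ge(1-2\eps)\E[\OPT]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
The upper bound is Lemma~\ref{lem:tolp}, since $(2/\eps+1)\eps^2\le3\eps$. Lemmas~\ref{lem:toalg} and~\ref{lem:block} give consistency $\LP_\eps(\beta)-10\eps$ and robustness $\beta-8\eps$ for every $n$. Running Dynkin's algorithm instead with probability $8\eps/\delta$ restores robustness $\beta$. The total loss in consistency is at most $10\eps+8\eps/\delta\le12\eps/\delta$.
\end{proof}

\section{Beating Bi-criteria Algorithms: Proof of Theorem~\ref{thm:strict}}

\subsection{Bi-criteria Algorithms}

We describe a bi-criteria algorithm by a non-decreasing function $\tau\colon[0,\infty]\to(0,1)$. The algorithm $\cA_\tau$ gives the $i$-th value an independent uniform time in the \emph{slot} $(\frac{i-1}n,\frac in]$. It accepts the first record whose time $t$ and depth $u$ satisfy $t>\tau(u)$. It has robustness parameter $\beta$ if $\tau$ takes values in $[\lambda_1,\lambda_2]$.

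As $n\to\infty$ under the correct prior, the pairs $(t,u)$ become a unit-rate Poisson process on $[0,1]\times[0,\infty)$. The \emph{limiting consistency} $\alpha_\tau$ is the performance of the same rule on this process. For MaxProb it is the probability of accepting the point of least depth. For MaxExp it is the largest $\alpha$ satisfying~\eqref{eq:dominance}. Theorems~1 and~2 of~\cite{BHLL} are proved by bounding this limit from below for particular $\tau$. The next lemma is their implicit sharding argument, with a strict inequality added.

\begin{lemma}\label{lem:shard}
For every $n$, the algorithm $\cA_\tau$ is $\alpha_\tau$-consistent. On fixed values whose largest has depth $u$, it accepts the largest with probability at least $\phi_n(\tau(u))$, where $\phi_n$ is a continuous function with $\phi_n>\phi$ on $(0,1)$.
\end{lemma}

\begin{proof}
Generate the input of $\cA_\tau$ by taking the Poisson point of least depth in each slot. If the Poisson rule stops in some slot, the best point of that slot is also acceptable, so $\cA_\tau$ stops. Any point accepted by $\cA_\tau$ is an acceptable record of the process, so the Poisson rule stops at it or at an earlier, worse point. This proves consistency.

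Let $\phi_n(t)$ be the success probability of the algorithm with constant threshold $t$, which is continuous in $t$. Whenever that algorithm succeeds for $t=\tau(u)$, so does $\cA_\tau$. Its Poisson version succeeds with probability $\phi(t)$. With positive probability, the two best points lie after $t$ in the first slot that extends beyond $t$, and the second best comes first. Then the slot version succeeds and the Poisson version fails. Hence $\phi_n(t)>\phi(t)$.
\end{proof}

\subsection{An Adaptive Improvement}

Fix $\tau$ with values in $[\lambda_1,\lambda_2]$. If $\tau$ is constantly $\lambda_1$ or constantly $\lambda_2$ on $(0,\infty)$, then $\alpha_\tau\le\beta<1/\ee$ (for MaxExp, let $v\to0$), and Dynkin's algorithm is better. Otherwise, after changing $\tau$ at one point if necessary, there are $D\in(0,\infty)$ and $\lambda\in(\lambda_1,\lambda_2)$ with $\tau\le\lambda$ on $[0,D]$ and $\tau\ge\lambda$ on $(D,\infty]$. Call a value \emph{special} if its depth is at most $D$.

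\paragraph{A More Consistent Algorithm.}
Let $D_0=\min\{D,\lambda_1/8\}$. Let $\tau'$ equal $\lambda_1/2$ on $[0,D_0]$ and $\tau$ elsewhere. We claim that $\alpha_{\tau'}\ge\alpha_\tau+\zeta$, where $\zeta=D_0\lambda_1/3$.

Fix a level $v$ and put $v_0=\min\{v,D_0\}$. With probability $v_0\ee^{-D_0}\lambda_1/2$, exactly one Poisson point has depth at most $D_0$, and it lies in $(\lambda_1/2,\lambda_1]\times[0,v_0]$. Then $\tau'$ accepts it and $\tau$ accepts nothing. Conversely, $\tau'$ can lose at level $v$ only if there are two points, of depths at most $v_0$ and $D_0$ respectively. This has probability at most $v_0D_0$. The net gain is at least $v_0\lambda_1/3\ge\zeta(1-\ee^{-v})$. The same two events with $v_0=D_0$ prove the claim for MaxProb.

Let $\cB$ follow $\cA_{\tau'}$, except that it switches to the constant threshold $1/\ee$ if at least $r$ special values arrive by time $\lambda_1/2$. Under the correct prior and conditioned on the largest value, the expected number of other special values is at most $D$. So the conditional probability of a switch is at most $D/(r-1)$. Fix $r$ so that this is at most $\zeta/2$. Then $\cB$ is $(\alpha_\tau+\zeta/2)$-consistent.

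\paragraph{Robustness of a Mixture.}
Fix the values, and let $j$ be the number of special ones. If $j=0$, then $\cB$ coincides with $\cA_\tau$. The number of special values arriving by time $\lambda_1/2$ has mean $j\lambda_1/2$, and its variance is at most its mean by negative correlation. So there is a $j_1$, independent of $n$, such that for $j\ge j_1$ the switch fails with probability at most $1/\ee-\beta$. In both cases, $\cA_\tau$ and $\cB$ each succeed with probability at least $\beta$.

Suppose $1\le j<j_1$, and let $\tau_0\in[\lambda_1,\lambda]$ be the threshold of the largest value. Then $\cA_\tau$ succeeds if the largest value arrives after $\tau_0$, and the best earlier value either arrived by $\tau_0$, or is not special and arrived by $\lambda$. As $n\to\infty$, the probability of this event tends, uniformly in $j$ and $\tau_0$, to
\[
\phi(\tau_0)+\int_{\tau_0}^1(1-t)^{j-1}\,\frac{\min\{t,\lambda\}-\tau_0}{t}\dd t .
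\]
This is continuous in $\tau_0$ and exceeds $\beta$: the integral is positive at $\tau_0=\lambda_1$, and $\phi(\tau_0)>\beta$ elsewhere. Lemma~\ref{lem:shard} gives a strict inequality for the finitely many remaining $n$. By compactness, there is a $c>0$ such that $\cA_\tau$ succeeds with probability at least $\beta+c$ for all $n$ and all $1\le j<j_1$.

Run $\cB$ with probability $c$ and $\cA_\tau$ otherwise. Since $(1-c)(\beta+c)\ge\beta$, the mixture is $\beta$-robust. It is $(\alpha_\tau+c\zeta/2)$-consistent for every $n$, which proves Theorem~\ref{thm:strict}.\qed

\section{The Prophet End: Proof of Theorem~\ref{thm:prophet}}

\subsection{The Cost of Waiting}

We first show that, with a correct prior, skipping a short prefix costs at most about $\kappa$ per unit of time.

\paragraph{MaxExp.}
The ratio $\Gamma(T)$ appears in the work of Brustle, Correa, D\"utting, and Verdugo~\cite{BCDV}. We include a proof because we need the thresholds.

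\begin{lemma}\label{lem:hk}
Let $T=r/n$ for a positive integer $r$. There are thresholds $B_1\le\dots\le B_r$ such that, on $r$ values from the correct prior, accepting the first value whose depth is at most its threshold satisfies~\eqref{eq:dominance} with $\alpha=\Gamma(T)$. The rule stops with probability exactly $\Gamma(T)$, and $\ee^{-B_{r-\ell+1}}\le\ell/(n\Gamma(T))$ for $1\le\ell\le r$.
\end{lemma}

\begin{proof}
Let $a=\Gamma(T)$ and $\psi(y)=y-y\ln y+1/a-1$. The solution of $y'=-\psi(y)$ with $y(0)=1$ reaches $0$ at time $T$. Put $b=-\ln y$ and $S=a\psi(y)$. Then $S(0)=1$, $S'=-bS$, and $S(T)=1-a$.

Let $B_i$ be the average of $b$ on $I_i=(\frac{i-1}n,\frac in]$. Step $i$ is reached with probability $S(\frac{i-1}n)$. So a value of depth at most $v$ is accepted there with probability
\[
S(\tfrac{i-1}n)\big(1-\ee^{-\min\{B_i,v\}/n}\big)\ge S(\tfrac{i-1}n)\big(1-\ee^{-\int_{I_i}\min\{b,v\}}\big)\ge\int_{I_i}S\min\{b,v\}\dd t .
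\]
The right-hand sides sum to $a\int_0^1\min\{-\ln y,v\}\dd y=a(1-\ee^{-v})$. The last claim follows from $|y'|\le1/a$.
\end{proof}

\paragraph{MaxProb.}
We recall the solution of Gilbert and Mosteller~\cite{GM}. Consider a record of quantile $x$ with $r$ values still to come. Rejecting it and then playing optimally loses
\[
c_r(x)=\Big(x^r-\sum_{j=1}^r\binom rj\frac{(1-x)^jx^{r-j}}j\Big)^+
\]
compared with optimal play. The optimal rule accepts the record exactly when the bracket is non-negative, which gives non-decreasing depth thresholds. Its success probability $G_n$ decreases to $\alpha(0)$.

The bracket is non-negative if $x^r\ge1/2$, and $c_r(x)=0$ if $r(1-x)>1$. By the Poisson approximation, $c_r(1-u/n)=c(ur/n)+o(1)$ as $n\to\infty$, uniformly for $r\le n$ and bounded $u$, where
\[
c(u)=\ee^{-u}\Big(1-\sum_{j\ge1}\frac{u^j}{j!\,j}\Big)^+ .
\]
The function $c$ is non-increasing and vanishes beyond $\gamma$. Integration by parts gives $\int_0^\gamma c=\kappa$. Hence $r\int_0^1c_r\to\kappa$.

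\paragraph{The Base Rule.}
The \emph{base rule} rejects the first $k$ values. For MaxExp it then applies Lemma~\ref{lem:hk} with $r=n-k$, and for MaxProb it follows the Gilbert--Mosteller rule. Its consistency is at least $\Gamma(1-k/n)$ and $G_n-\sum_{i\le k}\int_0^1c_{n-i}$, respectively. When $n\to\infty$ and $k/n\to0$, both are at least
\begin{equation}\label{eq:base}
\alpha(0)-(\kappa+o(1))\,k/n .
\end{equation}

\subsection{The Algorithm}

If $n\le1/\beta$, use the base rule with $k=0$, and accept the last value if it is reached. With probability $1/n\ge\beta$, the largest value arrives at the first step at which it is acceptable. No smaller value is acceptable earlier, so it is then accepted.

Now let $n>1/\beta$. Asymptotic notation in this subsection refers to $\beta\to0$, uniformly in $n$. Fix a constant $\zeta>0$ and set
\[
t_0=(1+\zeta)\,\ee\beta^2/4,\qquad\sigma=\beta^{3/4},\qquad\ell=\lceil\sigma n\rceil,\qquad D=3\ln(1/\beta).
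\]
Draw $k\in\{\lfloor nt_0\rfloor,\lceil nt_0\rceil\}$ with mean $nt_0$. For small $\beta$ we have $k/n\le2\beta$ and $\ell/n\le2\sigma$. Call a value \emph{special} if its depth is at most $D$.

\begin{tcolorbox}[title={Testing Algorithm}]
\begin{enumerate}
\item Reject the first $k$ values.
\item If one of them is special and a second special value arrives among the first $\ell$ values, raise an \emph{alarm}. From that arrival on, follow Dynkin's algorithm for the whole sequence.
\item Without an alarm, accept a value if it is special and meets the base rule's condition, or if it is a record among the last $\ell$ values.
\end{enumerate}
\end{tcolorbox}

\paragraph{Consistency.}
Let $B$ be the base rule's depth threshold at step $n-\ell+1$. For small $\beta$ we have $\ee^{-B}\le4\sigma$. This follows from Lemma~\ref{lem:hk} for MaxExp, and from $B\ge(n/\ell)\ln2$ for MaxProb. Suppose the base rule accepts a value of depth at most $v$ and the testing algorithm does not accept that value. Then one of three events occurs.
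\begin{enumerate}
\item There is an alarm, and some value has depth at most $v$. A union bound over the positions involved gives probability $O(t_0\sigma D^2\min\{v,1\})$.
\item The base rule accepts a non-special value, which requires $v>D$. For MaxExp this has probability at most $\ee^{-D}$ by Lemma~\ref{lem:hk}. For MaxProb it matters only if the largest value is not special, which has probability $\ee^{-D}$.
\item Among the last $\ell$ values, a record of depth more than $B$ precedes a value of depth at most $\min\{v,D\}$. This has probability at most
\[
\frac{\ell}{n-\ell}\,\ee^{-B(1-\ell/n)}\cdot\frac\ell n\min\{v,D\}=O(\sigma^3D\min\{v,1\}).
\]
\end{enumerate}
Each loss is $o(\beta^2)(1-\ee^{-v})$, where we take $v=\infty$ for MaxProb. Averaging~\eqref{eq:base} over $k$, the consistency is at least $\alpha(0)-\kappa t_0-o(\beta^2)$.

\paragraph{Robustness.}
Fix the values, and let $j$ be the number of special ones. Let $J=\max\{j,\lceil1/(2\beta)\rceil\}$, and call the $J$ largest values \emph{leaders}. Let $i_0\le n-\ell+1$ be the first step at which Step~3 would accept the largest value. No value is acceptable under Step~3 before $i_0$.

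Suppose that no leader is among the first $k$ values, that leaders occur both among the first $n-\ell$ and among the last $\ell$ values, and that the first leader from step $i_0$ on is the largest. Then there is no alarm. A non-leader is not accepted, as it is neither special nor a record in the last $\ell$ steps. So the algorithm succeeds. This event has probability at least
\begin{equation}\label{eq:first}
\frac{1-Jt_0-(2\sigma)^J-(1-\sigma)^J}{J}=\frac{1-o(1)}J-t_0 .
\end{equation}
If $j<J$, this is $(2-o(1))\beta$ and we are done.

Otherwise $j=J\ge1/(2\beta)$. A special value is among the first $k$ with probability at least $1-\E(1-j/n)^k\ge1-\ee^{-jt_0}$. Here we used $\E(1-p)^k=(1-p)^{\lfloor nt_0\rfloor}(1-p(nt_0-\lfloor nt_0\rfloor))$. By Chernoff bounds for sampling without replacement~\cite{Hoe}, the following hold except with probability $o(\beta)$: at least two special values are among the first $\ell$, and a $1/\ee+o(1)$ fraction of them precede Dynkin's cutoff. Given such positions, the special values are in uniform order, so Dynkin's algorithm succeeds with probability at least $1/\ee-o(1)$ by~\eqref{eq:skip}.

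Success after an alarm is disjoint from the event in~\eqref{eq:first}. So the total is at least
\[
(1-o(1))\Big(\frac1j+\frac{1-\ee^{-jt_0}}{\ee}\Big)-o(\beta).
\]
If $jt_0\ge\sqrt\beta$, this is $\Omega(\sqrt\beta)$. Otherwise it is at least $(1-o(1))\,2\sqrt{t_0/\ee}=(\sqrt{1+\zeta}-o(1))\beta$. Thus the algorithm is $\beta$-robust for small $\beta$. As $\zeta$ is arbitrary, the lower bound in Theorem~\ref{thm:prophet} follows.

\subsection{Hardness}

Fix $\beta$. For each $n$, Lemma~\ref{lem:tolp} with large $K$ gives a feasible $z$ of value at least $\alpha(\beta)-o_n(1)$, for a profile $(q,H)$ of our choice. We will choose a set of \emph{tempting} labels, lying above all other labels in the support of $q$, and a distribution $\rho$ on them. Let $\pi$ be their total mass under $q$.

Let $\rej_t(i)$ be the probability that $z$ rejects the first $t$ items, when the first $t-1$ labels are drawn from $q$ conditioned on not being tempting and the $t$-th label is $i$. Put
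\[
Z=\frac1n\sum_{t=1}^n\sum_{i\text{ tempting}}(1-\pi)^{t-1}\rho_i\,\rej_t(i).
\]
We show that consistency bounds $Z$ from above and robustness bounds it from below.

\begin{lemma}\label{lem:regret}
The choices can be made so that $\alpha(\beta)\le\alpha(0)-\kappa Z+o_n(1)$.
\end{lemma}

\begin{proof}
For MaxProb, take $K=n^3$ and run $z$ on uniform values in $[0,1]$, labeled by $K$ equal cells. The tempting labels are the cells inside $[1-\gamma/n,1]$. Let $\rho_i$ be proportional to the integral of $c(n(1-x))$ over cell $i$. These integrals sum to $(\kappa+o_n(1))/n$.

By the Bellman equation, $G_n-\win_z(q)$ is the expected sum of the losses of the individual decisions of $z$, and each loss is non-negative. The first tempting value $x$ is a record. Rejecting it at step $t$ loses $c_{n-t}(x)\ge c(n(1-x))-o_n(1)$. Summing over $t$ and the cells proves the claim.

For MaxExp, let $V_r$ denote the optimal expected reward from $r$ values of a known prior. By~\cite{HK,Ker}, for each $n$ we can choose a prior with $\E[\OPT]=1$ and $V_n=\Gamma(1)+o_n(1)$. Let $X$ have this law and put $H=n\E(X-V_n)^+$. For $r\ge n$ we have $V_{r+1}-V_r=\E(X-V_r)^+\le H/n$. So Lemma~\ref{lem:hk} gives
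\[
\Gamma(1+m/n)\le V_{n+m}\le V_n+Hm/n .
\]
Letting $m/n\to s$ and then $s\to0$ shows that $H\ge\kappa-o_n(1)$.

Let $q$ be the law of $\min\{X,V_n\}$ rounded up to a positive multiple of $1/n$, with these multiples as the middle prices. Then $\opt(q)+H\ge\E[\OPT]=1$. The only tempting label is $\top$, so $\pi=0$. Let $S_t$ be the probability that $z$ reaches step $t$ under $q$. The value of $z$ is at most its numerator
\[
\val_z(q)+\frac Hn\sum_tS_t-HZ .
\]
Up to the rounding error $1/n$, the first two terms are the reward of a stopping rule that receives $\min\{X,V_n\}$ on stopping, plus $H/n$ for each step it reaches. For $r\le n$,
\[
H/n+\E\max\{\min\{X,V_n\},V_{r-1}\}=\E\max\{X,V_{r-1}\}=V_r .
\]
By induction, the best such reward with $r$ steps is $V_r$. So the value of $z$ is at most $V_n+1/n-HZ$.
\end{proof}

\begin{lemma}
For the same choices, $\liminf_nZ\ge(1-o(1))\,\ee\beta^2/4$ as $\beta\to0$.
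\end{lemma}

\begin{proof}
Let $M=2/\beta$ and let $n$ be large. We describe a random history on which $z$ accepts the top-ranked item with probability at least $\beta$.

For MaxExp, use the experiment defining $\hit_z(p,\top)$, where $p$ gives $\top$ probability $M/n$ and otherwise draws from $q$.

For MaxProb, take the highest tempting labels, of total $\rho$-mass $M^{-1/4}+o_n(1)$. Draw $i^*$ from $\rho$ conditioned on this set. Let $p$ give probability $\sqrt M/n$ to $i^*$, probability $M\rho_i/n$ to each tempting $i<i^*$, and probability $0$ to labels above $i^*$. Spread the rest uniformly on the non-tempting low labels, and generate the history from $p$. Averaged over $i^*$, a tempting label $i$ has probability at most $(M+O(M^{3/4}))\rho_i/n$.

Both experiments have three properties.
\begin{enumerate}
\item The number of tempting items is binomial with mean $(1-o(1))M$, plus one inserted item for MaxExp. They are in uniform order, so the first is top-ranked with probability at most $(1+o(1))/M$.
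\item The first tempting item is at step $t$ and has label $i$ with probability at most $(1+o(1))(1-\pi)^{t-1}M\rho_i/n$. So $z$ reaches and rejects the first tempting item with probability at most $(1+o(1))MZ$.
\item Except with probability $\ee^{-\Omega(\sqrt M)}=o(\beta)$, the label $\top$ (respectively $i^*$) occurs $j\ge\sqrt M/2$ times. Condition on $i^*$, the label sequence, and the rejection of the first tempting item. The ranking of these $j$ items is still uniform, and $z$ sees only their relative ranks. So it succeeds with conditional probability at most $s_j=1/\ee+o(1)$.
\end{enumerate}
Therefore $\beta\le(1+o(1))(1/M+MZ/\ee)+o(\beta)$. Substitute $M=2/\beta$.
\end{proof}

The two lemmas give the upper bound in Theorem~\ref{thm:prophet}.\qed

\section{The Secretary End: Proof of Theorem~\ref{thm:secretary}}

Throughout this section, $\beta=1/\ee-\delta$ and $\eta=\sqrt\delta$ is small. The \emph{Poisson transform} of a bounded sequence $(a_j)_{j\ge0}$ is
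\[
\hat a(m)=\sum_{j\ge0}a_j\,\ee^{-m}\frac{m^j}{j!} .
\]
It determines the sequence. We use three elementary facts, with $\rho=7/8$.
\begin{enumerate}
\item[(P1)] The sequence $(a_{j+1})_j$ has transform $\hat a+\hat a'$. The sequence $(0,a_0,a_1,\dots)$ has transform $\int_0^m\ee^{x-m}\hat a(x)\dd x$, which is non-negative if $\hat a$ is.
\item[(P2)] The sequence $(\E\,a_{\Bin(j,1/4)})_j$ has transform $\hat a(m/4)$.
\item[(P3)] If $|a_j|\le A\rho^j$ for all $j$, then $|\E\,a_{\Bin(n,p)}-\hat a(np)|=O(A/n)$.
\end{enumerate}
For (P3), replace the $n$ Bernoulli variables by Poisson variables one at a time. Each replacement has total variation distance at most $p^2$, so it changes the expectation by at most $2Ap^2\ee^{-(n-1)p/8}$.

\subsection{The Algorithm}

The parameters are an integer $d\ge4$ and a sequence of shifts $\theta_0,\theta_1,\dots$ satisfying
\begin{equation}\label{eq:shifts}
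\theta_0\le\eta\le\Delta\le1/10,\qquad|\theta_k|\le\Delta2^{-k}\quad\text{for all }k .
\end{equation}

\begin{tcolorbox}[title={Counting Algorithm}]
\begin{enumerate}
\item Draw $n$ independent uniform times in $[0,1]$ and assign them to the values in increasing order.
\item Call a value \emph{special} if its quantile exceeds $1-4/(dn)$. Let $k$ be the number of special values arriving in $[0,1/4]$.
\item Accept the first record that arrives after its threshold. The threshold is $1/\ee+\theta_k$ for special values and $1/\ee+\eta$ for the others.
\end{enumerate}
\end{tcolorbox}

All thresholds lie in $(1/4,1/2)$. Let $A_l=\E\,\theta_{\Bin(l-1,1/4)}$ for $l\ge1$ and $A_l=\eta$ for $l\le0$. Thus $A_l$ is the mean shift faced by the $l$-th smallest special value if it is a record after time $1/4$. Put
\[
g_l=A_{l-1}-A_l,\qquad w_r=\sum_{i>r}\frac{(1-1/\ee)^i}i ,
\]
and note that $w_0=1$.

\begin{lemma}\label{lem:count}
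On fixed values of which $j\ge1$ are special, the counting algorithm accepts the largest with probability at least
\[
\frac1\ee+\sum_{r\ge0}w_r\,g_{j-r}-O(\Delta^2\rho^j).
\]
\end{lemma}

\begin{proof}
Append an infinite decreasing sequence of non-special values below the real ones, each with its own uniform time. This can only lower the success probability.

If a non-special record arrives after time $1/4$, then $k=0$. Since $\theta_0\le\eta$, the thresholds of successive records after time $1/4$ are non-increasing. So once one record is past its threshold, all later records are. Let $t$ and $T$ be the time and threshold of the largest value, and let $s$ and $T'$ be those of the previous record. The success probability is then
\[
\Pr[s\le T']-\Pr[t\le T].
\]
With $T=T'=1/\ee$, this would equal $1/\ee$. We compute the two corrections.

First, $\Pr[t\le T]=1/\ee+A_j$. Second, the previous record has overall rank $i+1$ and time $s$ with density $(1-s)^i/i$. Given this and $s>1/4$, the times of the lower-ranked values are unconstrained. Hence the law of $T'-1/\ee$ does not depend on $s$. It has mean $A_{j-i}$ and, by~\eqref{eq:shifts}, second moment at most $\Delta^2\rho^{j-i-1}$. The derivative of the density is at most $(3/4)^{i-1}$ in absolute value for $s\ge1/4$. By Taylor's formula,
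\[
\Pr[s\le T']-\Pr[s\le1/\ee]=\sum_{i\ge1}\frac{(1-1/\ee)^i}i\,A_{j-i}+O\Big(\Delta^2\sum_{i\ge1}(3/4)^{i-1}\rho^{j-i-1}\Big).
\]
The error is $O(\Delta^2\rho^j)$. Finally, use $w_0=1$ and $A_{j-i}-A_j=\sum_{r<i}g_{j-r}$.
\end{proof}

The $g_l$ sum to $\eta$, so a gain much larger than $\eta$ requires some of them to be negative. This is affordable because $j$ is random under an i.i.d.\ prior, and only the transform has to be non-negative.

\paragraph{Choosing the Shifts.}
Consider the Laguerre polynomial
\[
L(y)=L_d^{(2)}(y)=\sum_{i=0}^d\binom{d+2}{i+2}\frac{(-y)^i}{i!},\qquad N=L(0)=\binom{d+2}2 .
\]
We have $L=\sum_{i\le d}L_i^{(1)}$, and the $L_i^{(1)}$ are orthogonal for the weight $y\ee^{-y}$ with squared norms $i+1$~\cite[\S5.1]{Sze}. So $\int_0^\infty y\ee^{-y}L(y)^2\dd y=N$. Define
\[
\Psi(m)=\frac{\eta}{8N}\,y\ee^{-y}L(y)^2,\qquad\text{where }y=m/4 .
\]
Then $\Psi\ge0$, $\Psi(0)=0$, and $\int_0^\infty\Psi=\eta/2$. For $y\le1/d$, the terms of $L$ alternate and shrink by a factor of at least $3$, so $L(y)\ge2N/3$. Therefore
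\begin{equation}\label{eq:bump}
\Psi(m)=\Omega(\eta d)\qquad\text{for }1/d\le m\le4/d .
\end{equation}

Let $f_1=\Psi$ for MaxExp and $f_1=\Psi+\Psi'$ for MaxProb. Let $f(m)=f_1(m)+\frac\eta{16}\ee^{-m/8}$, so that $\int_0^\infty f=\eta$ and $f(0)\ge0$. Define the shifts by
\[
\hat\theta(m/4)=\int_m^\infty f(x)\dd x-f(m).
\]

We check~\eqref{eq:shifts}. First, $\theta_0=\eta-f(0)\le\eta$. The exponential part of $f$ contributes $\frac{7\eta}{16}2^{-k}$ to $\theta_k$. Next, $\Psi(4y)=\sum_{k\le2d+1}b_k\ee^{-y}y^k/k!$ with $|b_k|\le\eta k2^{k}4^{d+2}$. In this basis, differentiating in $y$ takes differences of the coefficients, and integrating from $y$ to $\infty$ takes tail sums. So $f_1$ contributes at most $2^{O(d)}\eta$ in absolute value for $k\le2d+1$, and nothing for larger $k$. Hence $|\theta_k|\le C^d\eta\,2^{-k}$ for an absolute constant $C>1$. Choose
\[
d=\Big\lfloor\frac{\ln(1/\eta)}{4\ln C}\Big\rfloor,\qquad\Delta=\eta^{3/4}.
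\]

By (P1) and (P2), the sequence $(A_l)_{l\ge0}$ satisfies $\hat A+\hat A'=\hat\theta(m/4)$ and $\hat A(0)=\eta$. Thus $\hat A(m)=\int_m^\infty f$, and $(g_{j+1})_j$ has transform $-\hat A'=f$. Write $g_j=\frac\eta{16}\rho^{j-1}+\bar g_j$ for $j\ge1$, and let $\bar g_j=0$ for $j\le0$. Then $(\bar g_{j+1})_j$ has transform $f_1$.

Let $h_j=\sum_rw_r\bar g_{j-r}$, which is $O(\Delta\rho^j)$ in absolute value. Since $\Delta^2=o(\eta)$, the geometric part of $g_j$ absorbs the error in Lemma~\ref{lem:count}. For $j=0$, the success probability is at least $\phi(1/\ee+\eta)\ge1/\ee-\ee\delta/2$. So for every $j\ge0$, the counting algorithm succeeds with probability at least
\begin{equation}\label{eq:hj}
1/\ee-\ee\delta/2+h_j .
\end{equation}

Our final algorithm runs the counting algorithm or Dynkin's algorithm, each with probability $1/2$. The surplus $\Omega(1/n)$ of the latter absorbs the error $O(\Delta/n)$ from (P3). We assume $n\ge2$, as $n=1$ is trivial.

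\paragraph{MaxProb.}
Here $j\sim\Bin(n,p)$, where $p$ is the real probability of a special value. By (P1) and $\Psi(0)=0$, the sequence $\bar g$ has transform $\Psi$. Its right shifts have non-negative transforms, so $\hat h\ge\Psi$. By~\eqref{eq:hj} and (P3), the final algorithm succeeds with probability at least
\[
\beta+\Psi(np)/2 .
\]
It is therefore $\beta$-robust. Under the correct prior $np=4/d$, so~\eqref{eq:bump} gives consistency $\beta+\Omega(\eta d)$.

\paragraph{MaxExp.}
Condition on the largest tagged value. If it is not special, then $j=0$ and it is accepted with probability at least $\beta$. Otherwise $j-1\sim\Bin(n-1,p')$, where $p'$ is the probability that a smaller value is special. By (P1), the transform of $(h_{j+1})_j$ is at least $\Psi$. So the largest value is accepted with conditional probability at least $\beta+\Psi((n-1)p')/2$. This proves robustness.

Under the correct prior, we verify~\eqref{eq:dominance} for the level of quantile $1-x$. Suppose $x\le1/(dn)$. If the largest value is above this level, then $(n-1)p'\in[1/d,4/d]$, and~\eqref{eq:bump} gives the factor $\beta+\Omega(\eta d)$.

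Suppose $x>1/(dn)$. Accepting the largest value already gives the factor $\beta$. In addition, the second largest value is above the level with probability $\Omega(1/d^2)$. The counting algorithm accepts it if it arrives in $(1/2,3/4)$, the largest arrives after $3/4$, and the third largest, if any, arrives before $1/4$. This has probability at least $1/64$, independently of the values. The extra term $\Omega(1/d^2)$ exceeds $\eta d$ for small $\eta$.

For both objectives, the consistency is $\beta+\Omega(\eta d)=1/\ee+\Omega(\sqrt\delta\log(1/\delta))$.

\subsection{Hardness}

We need two lemmas. The first says that no algorithm does much better than $1/\ee$ on average over a slowly varying mixture of scales; compare~\cite[Section~3]{FS}. Given an algorithm for $n$ values and $u\in\mathbb R$, insert $\ee^{u/n}$ at a uniform position among $n-1$ independent uniform values in $[0,\ee^{u/n}]$. Let $\omega_n(u)$ be the probability that the inserted value is accepted.

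\begin{lemma}\label{lem:average}
Let $\mu\colon\mathbb R\to(0,\infty)$ be integrable, and suppose $\ln\mu$ is $\eta$-Lipschitz. For any sequence of algorithms,
\[
\limsup_{n\to\infty}\int\mu\,\omega_n\le\big(1/\ee+O(\eta^2)\big)\int\mu .
\]
\end{lemma}

\begin{proof}
Let $a_t(u)$ be the acceptance probability given insertion at position $t$, so that $\omega_n=\frac1n\sum_ta_t$. Stopping at step $t$ excludes stopping at an earlier record. Writing that record as $\ee^{(u-x)/n}$, we get
\[
a_t(u)+\frac1n\sum_{i<t}\int_0^\infty\ee^{-ix/n}a_i(u-x)\dd x\le1 .
\]
Along a subsequence attaining the limit superior, the functions $a_{\lceil nt\rceil}(u)$ on $(0,1]\times\mathbb R$ have a weak-$*$ limit $a(t,u)\in[0,1]$. The inequality passes to the limit when $x$ is restricted to a bounded range, and then in general by monotone convergence. So, almost everywhere,
\[
0\le A(t,u):=a(t,u)+\int_0^t\!\int_0^\infty\ee^{-sx}a(s,u-x)\dd x\dd s\le1 .
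\]
We bound $\iint\mu a$ by a dual solution. Let $\cR_s\mu(u)=\int_0^\infty\ee^{-sx}\mu(u+x)\dd x$. Then $\cR_s\mu\ge\mu/(s+\eta)$, and $\cR_s\mu\le\mu/(s-\eta)$ for $s>\eta$. Define
\[
y(t,\cdot)=\mu-\int_t^1\cR_r\mu\dd r\quad\text{for }t\ge1/\ee,\qquad y(t,\cdot)=0\quad\text{for }t<1/\ee .
\]
For $t\ge1/\ee$ we have $y=(1+\ln t+O(\eta))\mu$. So $y$ is negative only within $O(\eta)$ of $t=1/\ee$, and its negative part has integral $O(\eta^2)\int\mu$. Since $\int\cR_r\mu=\frac1r\int\mu$, we have exactly $\iint y=\frac1\ee\int\mu$. Hence
\[
\iint yA\le\big(1/\ee+O(\eta^2)\big)\int\mu .
\]

By Fubini's theorem, $\iint yA=\iint\chi a$, where $\chi(s,\cdot)=y(s,\cdot)+\cR_s\int_s^1y(t,\cdot)\dd t$. For $s\ge1/\ee$, the identity $\cR_s-\cR_r=(r-s)\cR_s\cR_r$ gives
\[
\cR_s\int_s^1y(t,\cdot)\dd t=\int_s^1\big(\cR_s\mu-(r-s)\cR_s\cR_r\mu\big)\dd r=\int_s^1\cR_r\mu\dd r ,
\]
so $\chi=\mu$. For $s<1/\ee$ we have $\chi\ge\frac{1/\ee-O(\eta)}{s+\eta}\mu$. This falls below $\mu$ only within $O(\eta)$ of $s=1/\ee$, and only by $O(\eta)\mu$. Thus $\iint\mu a\le\iint\chi a+O(\eta^2)\int\mu$.
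\end{proof}

The second lemma limits how sharply a Poisson transform can peak at zero.

\begin{lemma}\label{lem:peak}
If $|a_j|\le1$ for all $j$ and $0<\eta<1$, then
\[
|a_0|\le8\ln(1/\eta)\int_0^\infty\ee^{-\eta m}|\hat a(m)|\dd m+4\eta .
\]
\end{lemma}

\begin{proof}
We use classical facts about the Laguerre polynomials $L_j$ and the Bessel function $J_0$~\cite[\S5.1, \S5.4, \S7.21]{Sze}. We have $|J_0|\le1$, $\int_0^\infty\ee^{-\xi}L_j(\xi)\dd\xi=\mathbf 1\{j=0\}$, and for $\xi\ge0$,
\[
|L_j(\xi)|\le\ee^{\xi/2},\qquad\int_0^\infty\ee^{-y}\frac{y^j}{j!}J_0(2\sqrt{\xi y})\dd y=\ee^{-\xi}L_j(\xi).
\]
Let $b_j=a_j(1+\eta)^{-j}$, so that $\hat b((1+\eta)m)=\ee^{-\eta m}\hat a(m)$. Define
\[
\Phi(\xi)=\int_0^\infty\hat b(y)J_0(2\sqrt{\xi y})\dd y=\sum_jb_j\,\ee^{-\xi}L_j(\xi).
\]
The integral gives $|\Phi|\le2\int_0^\infty\ee^{-\eta m}|\hat a(m)|\dd m$. The series gives $|\Phi(\xi)|\le(2/\eta)\ee^{-\xi/2}$ and $\int_0^\infty\Phi=a_0$. Use the first bound for $\xi\le4\ln(1/\eta)$ and the second beyond.
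\end{proof}

We now prove the upper bound. Take $K=n^3$, no middle labels, and $q$ uniform on the low labels, with $H=1$ for MaxExp. Lemma~\ref{lem:tolp} gives a feasible $z$ of value at least $\alpha(\beta)-o_n(1)$. Run it on positive reals, giving $x\le1$ the label $\lceil Kx\rceil$ and $x>1$ the label $\top$.

For MaxExp let $P_n=\omega_n$. For MaxProb let $P_n(u)=\int_0^\infty\ee^{-x}\omega_n(u-x)\dd x$, which is the success probability on $n$ uniform values in $[0,\ee^{u/n}]$. In both cases, feasibility gives $P_n\ge\beta$ everywhere.

Apply Lemma~\ref{lem:average} with $\mu(u)=\ee^{-\eta|u|}$ for MaxExp. For MaxProb, apply it with $\cR_1\mu$, which has the same integral and whose logarithm is also $\eta$-Lipschitz. We obtain
\begin{equation}\label{eq:budget}
\limsup_{n\to\infty}\int_{\mathbb R}\ee^{-\eta|u|}\big(P_n(u)-\beta\big)\dd u\le\frac2\eta\big(\delta+O(\eta^2)\big)=O(\eta).
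\end{equation}

Let $W_j$ be the probability that $z$ accepts the top-ranked item when $j$ uniformly chosen positions are high and the other labels are drawn from $q$. For $u>0$ and $p=1-\ee^{-u/n}$,
\[
P_n(u)=\E\,W_{\Bin(n,p)}\ \text{ for MaxProb},\qquad P_n(u)=\E\,W_{1+\Bin(n-1,p)}\ \text{ for MaxExp}.
\]
The value of $z$ is $W_0$ for MaxProb and $W_1$ for MaxExp. Pass to a subsequence along which every $W_j$ converges. Then $P_n(u)-\beta\to\hat a(u)$ for all $u>0$, where $|a_j|\le1$ and $a_0\ge\alpha(\beta)-\beta$.

The integrand in~\eqref{eq:budget} is non-negative, so Fatou's lemma gives $\int_0^\infty\ee^{-\eta u}|\hat a(u)|\dd u=O(\eta)$. By Lemma~\ref{lem:peak},
\[
\alpha(\beta)-\beta=O(\eta\log(1/\eta)),
\]
which is the upper bound in Theorem~\ref{thm:secretary}. Letting $\delta\to0$ and using monotonicity gives $\alpha(1/\ee)=1/\ee$.\qed

\end{document}
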